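\documentclass[pre,onecolumn]{revtex4}
\usepackage{bm}
\usepackage{amsmath,amssymb}
\newcommand{\bkt}[1]{\left\langle#1\right\rangle}
\newcommand{\nm}[1]{\|#1\|}

\begin{document}

\title{Speeds and Lifetimes of Stagnation Points in Kolmogorov Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how fast the stagnation points of a turbulent flow move and how long they live. We consider statistically stationary Navier--Stokes flows which are forced at the large scales, obey Kolmogorov's upper bound on one structure function, and contain at least the number of stagnation points that Kolmogorov scaling predicts. Pooling these points over Galilean frames, we prove that their mean speed is bounded above and below by multiples of the Kolmogorov velocity, so that $\overline{|\bm V_s|}/u'\sim(L/\eta)^{q}$ with $q=-1/3$. We also prove that, at high Reynolds number, their typical lifetime is the Kolmogorov time rather than the integral time, and that their r.m.s.\ speed is infinite. The short lifetime is forced by the energy cascade.
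\end{abstract}

\maketitle

Stagnation points form the skeleton of a streamline pattern. Streamlines diverge near them, and so do neighbouring fluid trajectories if the pattern lasts long enough. A theory of turbulent pair diffusion has been built on this idea \cite{FHMP,DV,GV}. How long the pattern lasts depends on two quantities, the speed of the stagnation points and their lifetime. In this letter we derive both from the Navier--Stokes equations and a few bounds on moments.

Goto, Osborne, Vassilicos and Haigh \cite{GOVH} measured the persistence of streamlines by the velocity $\bm V_s$ of stagnation points. They argued on dimensional grounds that the r.m.s.\ values of $\bm V_s$ and of the acceleration satisfy $V_s'\sim a'\tau_\eta$, where $\tau_\eta$ is the Kolmogorov time, and they supported this by Direct Numerical Simulations (DNS). For Kolmogorov turbulence they inferred $V_s'/u'\sim(L/\eta)^q$ with $q=-1/3$. They singled out the frame $F_0$ of zero mean flow, and announced that the mean lifetime of a stagnation point is of the order of the integral time $L/u'$. Later simulations of two-dimensional turbulence followed the related zero-acceleration points, which are swept by the flow \cite{CGV} and whose mean lifetime appears to be set by the smallest eddies \cite{FV}. Mathematical work has addressed the regularity of fluid trajectories \cite{Isett,Chang}, the construction of flows with prescribed mergers of stagnation points \cite{BEP}, and the local law of motion of stagnation lines \cite{Raj}. We know of no earlier proof of a scaling law for the speed or the lifetime. Our purpose is to prove the exponent $q=-1/3$ from both sides, to show that it describes the mean speed and cannot describe the r.m.s., and to show that Kolmogorov scaling excludes lifetimes of order $L/u'$.

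Let $\bm u$ be a statistically stationary solution, in a three-dimensional periodic box, of
\begin{equation}
\bm a\equiv D\bm u=-\nabla p+\nu\Delta\bm u+\bm f,\qquad \nabla\cdot\bm u=\nabla\cdot\bm f=0,\qquad D\equiv\partial_t+\bm u\cdot\nabla .
\label{NS}
\end{equation}
We assume that $\bm u$, $\bm f$ and each of their derivatives are bounded by non-random constants, which may depend on $\nu$ in any way. Isotropy is not needed. Brackets denote the average over the box and the ensemble, so that $\bkt{Dg}=0$ for stationary fields $g$, and $\nm g_n=\bkt{|g|^n}^{1/n}$. We write
\[
A_{ij}=\partial_ju_i,\qquad Q=\tfrac12\mathrm{tr}A^2,\qquad R=\det A,\qquad \delta_{\bm y}\bm u(\bm x)=\bm u(\bm x+\bm y)-\bm u(\bm x),
\]
and use Euclidean norms for all tensors. The dissipation rate $\epsilon=\nu\bkt{|A|^2}$ defines the Kolmogorov scales $\eta$, $u_\eta$ and $\tau_\eta$. The outer scale is $L=u'^3/\epsilon\ge\eta$, where $u'$ is the r.m.s.\ velocity in $F_0$, so that $u'=u_\eta(L/\eta)^{1/3}$. We speak of \emph{Kolmogorov turbulence with constant $K\ge1$} if
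\begin{align}
\nm{\delta_{\bm y}\bm u}_{12}&\le Ku_\eta\min\{|\bm y|/\eta,\ (|\bm y|/\eta)^{1/3}\}\quad\text{for all }\bm y,\label{H1}\\
\nm{\bm f}_{12}+L\nm{\nabla\bm f}_{12}&\le Ku'^2/L,\label{H2}\\
\bkt{|R|}&\ge K^{-1}\tau_\eta^{-3}.\label{H3}
\end{align}
The first condition is Kolmogorov's scaling, taken as an upper bound at a single order. The second places the forcing at the outer scale. The third counts stagnation points, as we now explain.

Every point $\bm x$ is a stagnation point in the frame which moves with velocity $\bm U=\bm u(\bm x,t)$. If $R\ne0$, its velocity relative to that frame is \cite{GOVH}
\begin{equation}
\bm V_s=-A^{-1}\bm a=\bm j/R,\qquad \bm j\equiv-(\mathrm{adj}A)\,\bm a ,
\label{Vs}
\end{equation}
where $\mathrm{adj}A$ is the adjugate matrix. Note that $|R|\le|A|^3$ and $|\bm j|\le|A|^2|\bm a|$. By Sard's theorem, at a given time almost every frame has $R\ne0$ at all its stagnation points. The area formula \cite{Federer} states that, for $g\ge0$,
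\begin{equation}
\int d\bm U\sum_{\bm x:\ \bm u(\bm x,t)=\bm U}g(\bm x,t)=\int|R|\,g\,d\bm x .
\label{area}
\end{equation}
Hence averages and probabilities over the stagnation points of all frames are given by
\[
\overline g=\bkt{|R|g}/\bkt{|R|},\qquad P(E)=\overline{1_E}.
\]
Also, $\bkt{|R|}$ is the number density of stagnation points integrated over $\bm U$. The density $L^{-3}(L/\eta)^2$ found in \cite{DV}, taken over frames with $|\bm U|$ up to $u'$, gives (\ref{H3}). Some such condition is needed, since a flow which depends on only two coordinates has $R\equiv0$.

To define lifetimes we follow stagnation points in space-time. From $DA=\nabla\bm a-A^2$, $\mathrm{tr}A=0$, $\mathrm{tr}A^3=3R$ and the identities $\partial_iA_{ik}=\partial_i(\mathrm{adj}A)_{ik}=0$, we obtain
\begin{equation}
DR=\mathrm{tr}(\mathrm{adj}A\,\nabla\bm a)=-\nabla\cdot\bm j,\qquad DQ=\nabla\cdot(A\bm a)-3R .
\label{QR}
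\end{equation}
These are the familiar equations for the invariants of $A$ \cite{Cantwell}. The first says that the space-time field $B=(R,\,R\bm u+\bm j)$ has zero divergence; it is the conserved current used for point defects in \cite{Mazenko}. Its integral curves, or world lines, satisfy
\begin{equation}
\frac{dt}{d\lambda}=R,\qquad \frac{dg}{d\lambda}=R\,Dg+\bm j\cdot\nabla g,\qquad \frac{d\bm u}{d\lambda}=R\bm a+A\bm j=\bm0 .
\label{world}
\end{equation}
When $R$ changes sign the world line turns back in time, and a pair of stagnation points is created or annihilated. The \emph{life} of a point with $R\neq0$ is the maximal arc of its world line on which $R$ does not take the opposite sign. The times from the point to the two ends of this arc are its age $\Theta_-$ and its remaining lifetime $\Theta_+$, either of which may be infinite. Its lifetime is $\Theta=\Theta_-+\Theta_+$.

The components of $B$ are, up to sign, the $3\times3$ minors of the space-time gradient of $\bm u$. By Sard's theorem, for almost every $\bm U$ the field $B$ does not vanish on $Z_{\bm U}=\{(\bm x,t):\bm u=\bm U\}$. We call such a frame regular. In it, $Z_{\bm U}$ is a smooth curve of finite length in any bounded time interval, and the coarea formula \cite{Federer} gives, for $g\ge0$,
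\begin{equation}
\int d\bm U\int_{Z_{\bm U}}g\,d\lambda\le\int g\,d\bm x\,dt .
\label{coarea}
\end{equation}
In a regular frame a point with $\Theta_+<\infty$ reaches $R=0$ within the time $\Theta_+$ and at finite $\lambda$. Otherwise it would trace an infinite length of $Z_{\bm U}$ in a bounded time.

Our result is the following. \emph{In Kolmogorov turbulence with constant $K$,}
\begin{align}
&C^{-1}u_\eta\le\overline{|\bm V_s|}\le Cu_\eta,\label{T1}\\
&P(\Theta<\theta\tau_\eta)\le C\theta^{1/2}&&\text{\emph{for} }\theta>0,\label{T2}\\
&P(\Theta>\theta\tau_\eta)\le C(\ln\theta)^{-1/7}&&\text{\emph{for} }2\le\theta\le(L/\eta)^{2/3},\label{T3}\\
&\liminf_{v\to\infty}v^2P(|\bm V_s|>v)>0\ \text{ \emph{and} }\ \overline{|\bm V_s|^2}=\infty&&\text{\emph{if} }\ln(L/\eta)>C.\label{T4}
\end{align}
\emph{Here $C=C_0K^{n_0}$, where $C_0$ and $n_0$ are absolute constants.} Relation (\ref{T1}) is the law $q=-1/3$. Relations (\ref{T2}) and (\ref{T3}) place the typical lifetime at $\tau_\eta$. Since $L/u'=(L/\eta)^{2/3}\tau_\eta$, the fraction of points which live for an integral time tends to zero as $L/\eta\to\infty$ at fixed $K$. In the remainder of this letter we prove (\ref{T1})--(\ref{T4}) in turn and then discuss their scope. In the proofs we use units in which $\nu=\epsilon=1$, and $X\lesssim Y$ means $X\le CY$ with $C$ bounded by a fixed polynomial in $K$.

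We begin with the acceleration. Letting $\bm y\to\bm0$ in (\ref{H1}) gives $\nm A_{12}\lesssim1$, and (\ref{H2}) gives $\nm{\nabla^n\bm f}_{12}\lesssim L^{-1/3-n}$ for $n=0,1$. Let $g_r=e^{r^2\Delta}g$ be the convolution of $g$ with the Gaussian $G_r(\bm y)$ of width $r$. This filter is positive and self-adjoint, and it increases none of our norms. As in \cite{HW,Constantin}, we express the pressure through velocity increments. Incompressibility gives $-\Delta p(\bm x+\bm y)=2Q(\bm x+\bm y)=\partial_{y_i}\partial_{y_k}(\delta_{\bm y}u_i\,\delta_{\bm y}u_k)$, and so
\[
\nabla^n\Delta p_r=(-1)^{n+1}\int\nabla^n\partial_i\partial_kG_r\ \delta_{\bm y}u_i\,\delta_{\bm y}u_k\,d\bm y,\qquad
\nm{\nabla^n\Delta p_r}_6\lesssim r^{-n-2}\min\{r^2,r^{2/3}\}
\]
for $n=0,1,2$. We integrate $\partial_rp_r=2r\Delta p_r$ in $r$, using $\nabla^np_r\to0$ as $r\to\infty$ for $n\ge1$, and find
\begin{equation}
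\nm{\nabla p}_6\lesssim1,\qquad \nm{p-p_r}_6\lesssim r^{2/3},\qquad \nm{\nabla^np_r}_6\lesssim r^{2/3-n}\quad(n=1,2).
\label{press}
\end{equation}
Parseval's identity gives $\nm{\nabla^2p}_2=\nm{2Q}_2\lesssim1$ for the Hessian.

For the viscous term, let $Y=\nm{\nabla^3\bm u}_2$. Differentiating (\ref{NS}) twice, multiplying by $\nabla^2\bm u$ and averaging, we get $Y^2\lesssim\bkt{|A||\nabla A|^2}+\nm{\nabla\bm f}_2Y$. For $n=24/7$, integration by parts and H\"older's inequality give
\[
\nm{\nabla A}_n^n\lesssim\bkt{|A||\nabla A|^{n-2}|\nabla^2A|}\le\nm A_{12}\nm{\nabla A}_n^{n-2}\,Y ,
\]
so that $\nm{\nabla A}_n^2\lesssim Y$. Hence $\bkt{|A||\nabla A|^2}\lesssim Y$ and $Y\lesssim1$. Together with (\ref{NS}) and (\ref{press}), this yields
\begin{equation}
\nm A_{12}+\nm{\nabla A}_{24/7}+\nm{\bm a}_{24/7}+\nm{\nabla\bm a}_2+\nm R_4+\nm{\bm j}_2\lesssim1 .
\label{mom}
\end{equation}
In particular $X\equiv|\bm a||A|^4|\nabla A|$ satisfies $\nm X_{12/11}\lesssim1$.

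The upper bound in (\ref{T1}) now follows from (\ref{H3}), (\ref{mom}) and the inequality
\begin{equation}
\overline{|\bm V_s|}\le\bkt{|\bm j|}/\bkt{|R|}\le a'\,\nm A_4^2/\bkt{|R|},\qquad a'=\nm{\bm a}_2,
\label{upper}
\end{equation}
which holds in any flow. The lower bound comes from the second equation in (\ref{QR}): without accelerations, $Q$ would drift at the rate $-3R$ and could not be stationary. Put $R_0=1/(4K)$. Let $\chi(R)$ be smooth, odd and non-decreasing, equal to $0$ on $[0,R_0]$ and to $1$ on $[2R_0,\infty)$, with $|\chi'|+|\chi''|\lesssim1$. Let $\psi(Q)=\arctan Q$. Inserting (\ref{QR}) in $\bkt{D(\psi\chi)}=0$ and integrating by parts, we obtain
\begin{equation}
3\bkt{\psi'R\chi}=\bkt{\bm j\cdot\nabla(\psi\chi')}-\bkt{A\bm a\cdot\nabla(\psi'\chi)} .
\label{lower}
\end{equation}
The left side is $\gtrsim1$, because $\bkt{R\chi}\ge\bkt{|R|}-2R_0\ge1/(2K)$ and $\bkt{R\chi}^2\le\bkt{\psi'R\chi}\bkt{(1+Q^2)|R|}$. The integrands on the right vanish outside $E=\{|R|\ge R_0\}$. On $E$ we have $|A|\gtrsim1$, and they are $\lesssim X$ in modulus because $|\nabla Q|\le|A||\nabla A|$ and $|\nabla R|\le|A|^2|\nabla A|$. Where $|\bm V_s|\le v$ we have $X\le v|A|^5|\nabla A|$, and the mean of this bound is $\lesssim v$. On the rest of $E$ we use H\"older's inequality. Thus, for every $v>0$,
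\[
1\lesssim v+\bkt{1_{E\cap\{|\bm V_s|>v\}}}^{1/12}.
\]
For a sufficiently small $v\gtrsim1$ the last average is $\gtrsim1$. Since $|R|\ge R_0$ on $E$, it follows that $P(|\bm V_s|>v)\gtrsim1$, which completes the proof of (\ref{T1}). By (\ref{upper}) we also have $a'\gtrsim1$. The relation $V_s'\sim a'\tau_\eta$ of \cite{GOVH} therefore holds from both sides when $V_s'$ is replaced by $\overline{|\bm V_s|}$.

To prove (\ref{T2}), consider in a regular frame the points at time $0$ with $|R|\ge\theta^{1/2}$ and $\Theta_+<\theta$. Follow each forward in time until $R$ first vanishes. The resulting arcs lie in $0\le t\le\theta$ and do not overlap, and each contributes at least $\theta^{1/2}$ to $\int|dR/d\lambda|\,d\lambda$. By (\ref{area})--(\ref{coarea}) and (\ref{mom}),
\[
\theta^{1/2}\bkt{|R|\,1_{\{|R|\ge\theta^{1/2},\ \Theta_+<\theta\}}}\le\theta\bkt{|R\,DR+\bm j\cdot\nabla R|}\le\theta\bkt{|A|^5|\nabla\bm a|+X}\lesssim\theta .
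\]
The points with $|R|<\theta^{1/2}$ contribute at most $\theta^{1/2}$ to $\bkt{|R|}$. Dividing by $\bkt{|R|}$ gives (\ref{T2}).

We now come to (\ref{T3}), the main step. The idea is as follows. The fluid velocity is constant along a world line, and a stagnation point moves relative to the fluid only at a speed of order $u_\eta$. Seen from the inertial range, long-lived stagnation points are therefore free particles, and the mean energy flux which they sample must vanish. Yet at some scale they are spread almost evenly, so they sample the same flux as the fluid. That flux equals the local dissipation, which is positive wherever $R\ne0$. The two facts are compatible only if long-lived points are rare.

Set $T=\theta/3$. We first construct a conserved density of long-lived points. On each maximal arc of a world line with $R\ge0$, let $h^+$ be the least of $1$ and the times to the two ends of the arc divided by $T$. Set $h^+=0$ where $R<0$. Define $h^-$ in the same way from the arcs with $R\le0$, and put $H=h^+-h^-$. This is a stationary Borel field with $|H|\le1$. Since $h^\pm$ vanish at the ends of their arcs and $dt/d\lambda=R$, the change of $H$ along any piece of a world line is at most $T^{-1}\int|R|\,d\lambda$. So $\sigma=dH/d\lambda$ exists almost everywhere and $|\sigma|\le|R|/T$. The density we want is
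\[
\rho\equiv HR=|R|\min\{1,\ \Theta_-/T,\ \Theta_+/T\}.
\]
The flow $\Phi_\lambda$ of $B$ preserves $d\bm x\,dt$. Hence $\int H(\varphi\circ\Phi_\lambda-\varphi)=\int(H\circ\Phi_{-\lambda}-H)\varphi$ for every test function $\varphi$. Dividing by $\lambda$ and letting $\lambda\to0$ gives, in the sense of distributions,
\begin{equation}
\partial_t\rho+\nabla\cdot(\rho\bm u+H\bm j)=\sigma,\qquad \nm\rho_4\lesssim1,\qquad\nm\sigma_4\lesssim1/T .
\label{cont}
\end{equation}

The mean $m=\bkt\rho$ controls the probability in (\ref{T3}). A point with $\Theta>3T$ either has both $\Theta_\pm\ge T$, or has $\Theta_-<T$, or has $\Theta_+<T$. Following a point of the second kind forward for a time $T$ turns it into one of the first kind. In almost every frame this map is one-to-one, because a life passes only once through a time at which it has $R\ne0$. Points of the third kind can be followed backward in the same way. Points of the first kind have $\rho=|R|$, so (\ref{area}) and stationarity give
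\begin{equation}
P(\Theta>\theta)\le3m/\bkt{|R|}\lesssim m .
\label{Pm}
\end{equation}

Next take three scales $1\le\xi\le r\le\ell\le L$ and define
\[
\bm w=\bm u-\bm u_r,\qquad e=\tfrac12|\bm w|^2,\qquad \bm b=D\bm u_r,\qquad \Pi=-\bm w\cdot\bm b .
\]
Then $De=\bm w\cdot\bm a+\Pi$, and $\Pi$ plays the role of the energy flux through the scale $r$. From (\ref{H1}),
\[
\nm{\bm w}_{12}\lesssim r^{1/3},\qquad\nm{\delta_{\bm z}\bm w}_{12}\lesssim|\bm z|^{1/3},\qquad\nm{\nabla^n\bm u_r}_{12}\lesssim r^{1/3-n}\quad(n=1,2,3).
\]
We use a commutator identity of the kind introduced in \cite{CET},
\begin{equation}
\bm u\cdot\nabla g_r-\nabla\cdot(g\bm u)_r=\int g(\bm x+\bm y)\,\delta_{\bm y}\bm u\cdot\nabla G_r\,d\bm y .
\label{comm}
\end{equation}
Taking $g=\bm u$, and noting that $\int\delta_{\bm y}\bm u\cdot\nabla G_r\,d\bm y=0$, we find
\[
\bm b=\bm a_r+\int(\delta_{\bm y}\bm u\cdot\nabla G_r)\,\delta_{\bm y}\bm u\,d\bm y .
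\]
By (\ref{NS}), (\ref{press}) and $1\le r\le L$, we have $\nm{\bm a_r}_6\lesssim r^{-1/3}$ and $\nm{\nabla\bm a_r}_6\lesssim r^{-4/3}$. Also $\nm{\delta_{\bm z}\delta_{\bm y}\bm u}_{12}\lesssim|\bm z|^{1/3}$. Therefore $\nm{\bm b}_6\lesssim r^{-1/3}$ and $\nm{\delta_{\bm z}\bm b}_6\lesssim|\bm z|^{1/3}r^{-2/3}$ for all $\bm z$. It follows that $\nm{\delta_{\bm z}\Pi}_4\lesssim(|\bm z|/r)^{1/3}$, and that
\begin{equation}
\nm\Pi_4\lesssim1,\qquad\nm{\Pi-\Pi_\xi}_4\lesssim(\xi/r)^{1/3}.
\label{Pi}
\end{equation}

We write the budget of $e$ twice, first for the stagnation points. Testing (\ref{cont}) with $e$ and using stationarity gives $\bkt{\rho De+H\bm j\cdot\nabla e+\sigma e}=0$. The terms in which the derivative falls on $\bm u$ add up to $H\bm w\cdot(R\bm a+A\bm j)$, which is zero by (\ref{world}). Both the pressure and the viscous force have thus disappeared, and we are left with
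\begin{equation}
\bkt{\rho\Pi}=\bkt{H\bm w\cdot(\bm j\cdot\nabla)\bm u_r}-\bkt{\sigma e},\qquad\text{so}\qquad|\bkt{\rho\Pi}|\lesssim r^{-1/3}+r^{2/3}/T .
\label{particle}
\end{equation}

The second budget is that of the fluid, weighted by the smoothed density $W=\rho_\ell$. Filtering (\ref{cont}) and using (\ref{comm}) gives
\[
DW=\sigma_\ell-\nabla\cdot(H\bm j)_\ell+\int\rho(\bm x+\bm y)\,\delta_{\bm y}\bm u\cdot\nabla G_\ell\,d\bm y ,
\]
so that $\nm W_4\lesssim1$, $\nm{\nabla W}_4\lesssim1/\ell$ and $\nm{DW}_2\lesssim1/T+\ell^{-2/3}$. Stationarity gives $\bkt{e\,DW}+\bkt{W\bm w\cdot\bm a}+\bkt{W\Pi}=0$. We insert (\ref{NS}), split the pressure as $p_\ell+(p-p_\ell)$, and integrate by parts using $\nabla\cdot\bm w=0$:
\begin{align*}
\bkt{W|A|^2}-\bkt{W\Pi}={}&\bkt{e\,DW}+\bkt{W\bm w\cdot\bm f}-\bkt{W\bm w\cdot\nabla p_\ell}+\bkt{(p-p_\ell)\,\bm w\cdot\nabla W}\\
&+\bkt{WA:\nabla\bm u_r}-\bkt{\bm w\cdot A\nabla W}.
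\end{align*}
By H\"older's inequality the first term on the right is $\lesssim r^{2/3}/T+(r/\ell)^{2/3}$ in modulus. The next three are $\lesssim(r/\ell)^{1/3}$, and the last two are $\lesssim r^{-2/3}$. To compare the two budgets we write
\[
\bkt{W\Pi}=\bkt{\rho\Pi}+\bkt{\rho(\Pi_\xi-\Pi)}+\bkt{(\rho_\ell-\rho_\xi)\Pi}.
\]
Using (\ref{Pi}), (\ref{particle}) and $\xi\ge1$, we arrive at
\begin{equation}
\bkt{\rho_\ell|A|^2}\lesssim\nm{\rho_\xi-\rho_\ell}_2+(\xi/r)^{1/3}+(r/\ell)^{1/3}+r^{2/3}/T .
\label{key}
\end{equation}

The left side of (\ref{key}) is bounded below by a power of $m$. Put $\gamma=\rho^{2/3}\le|A|^2$ and $\ell'=\ell/\sqrt2$. Filtering twice at $\ell'$ is the same as filtering once at $\ell$. Jensen's inequality, applied twice, therefore gives
\[
\bkt{\rho_\ell|A|^2}\ge\bkt{\rho_\ell\gamma}=\bkt{(\gamma^{3/2})_{\ell'}\,\gamma_{\ell'}}\ge\bkt{(\gamma_{\ell'})^{5/2}}\ge\bkt\gamma^{5/2}\gtrsim m^{10/3}.
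\]
In the last step we used $m\le\bkt\gamma^{3/4}\bkt{\rho^2}^{1/4}$.

To make the right side small we choose the scales by the pigeonhole principle, a device which we borrow from \cite{Bourgain}. Let $N\ge1$ be the largest integer with $N^{2N}\le\theta$, and put $\xi_k=N^{3k}$ for $0\le k\le N$. Then $\xi_N\le\theta^{3/2}\le L$. The Fourier multipliers which map $\rho$ to $\rho_{\xi_k}-\rho_{\xi_{k+1}}$ are non-negative and their sum is at most $1$. By Parseval's identity,
\[
\sum_{k=0}^{N-1}\nm{\rho_{\xi_k}-\rho_{\xi_{k+1}}}_2^2\le\nm\rho_2^2\lesssim1 ,
\]
so one of the terms is $\lesssim1/N$. For this $k$ take $\xi=\xi_k$, $r=N^{3/2}\xi_k$ and $\ell=\xi_{k+1}$. Then $(\xi/r)^{1/3}=(r/\ell)^{1/3}=N^{-1/2}$ and $r^{2/3}/T\le3N^{2N-1}/\theta\le3/N$. Thus (\ref{key}) gives $m\lesssim N^{-3/20}$. Since $N$ is maximal, $\ln\theta<2(N+1)\ln(N+1)\lesssim N^{21/20}$. Hence $m\lesssim(\ln\theta)^{-1/7}$, and (\ref{T3}) follows from (\ref{Pm}).

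It remains to prove (\ref{T4}). Annihilation is known to produce algebraic velocity tails for defects in ordering systems \cite{Mazenko,Bray}; what (\ref{T3}) adds is that in Kolmogorov turbulence annihilation must occur. Take $\theta=L^{2/3}$ with $\ln L$ so large that the bound in (\ref{T3}) is less than $1$. Then, for a set of realisations and regular frames of positive measure, some point present at time $0$ has $\Theta_+\le\theta$. Follow it to the first zero of $R$. There $B\ne0$, so $\bm j\ne\bm0$. On a final piece of the arc we thus have $|\bm j|\ge j_0>0$ and $|dR/d\lambda|\le\Lambda$ for some $j_0$ and $\Lambda$. On this piece $|\bm V_s|>v$ whenever $|R|<j_0/v$. For large $v$, the time spent at such speeds is at least
\[
\int_{|R|<j_0/v}|R|\,d\lambda\ge\frac1\Lambda\int_0^{j_0/v}R\,dR=\frac{j_0^2}{2\Lambda v^2}.
\]
By (\ref{area}) and stationarity, the total time spent at speeds above $v$ during $0\le t\le\theta$, integrated over frames and realisations, is a constant multiple of $P(|\bm V_s|>v)$. Fatou's lemma gives the first claim in (\ref{T4}). The second follows from $\overline{|\bm V_s|^2}=\int_0^\infty2vP(|\bm V_s|>v)\,dv$. A finite sample always has a finite r.m.s., so this does not contradict the measurements of \cite{GOVH}, but that r.m.s.\ has no finite population value to converge to.

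Our statistics pool all frames, and we prove nothing about one prescribed frame. They do control any set of frames which holds a fraction $\beta$ of the stagnation points, for example a neighbourhood of $F_0$. On such a set the upper bounds in (\ref{T1})--(\ref{T3}) hold with $C/\beta$ in place of $C$. Stagnation points are therefore slow compared with $u'$ whenever $\beta\gg(L/\eta)^{-1/3}$, and in this respect $F_0$ is not privileged. In particular, their mean drift is at most $Cu'(L/\eta)^{-1/3}/\beta$. The drift $-b(L/\eta)^{-1/3}\bm U$, which was observed in the DNS of \cite{GOVH} and left unexplained there, is of the largest order allowed for $|\bm U|\sim u'$. We do not prove that this order is attained. The drift $-\bm U$ found there in kinematic simulations is excluded.

Conditions (\ref{H1})--(\ref{H3}) are hypotheses. We do not construct flows which satisfy them with $K$ fixed as $\nu\to0$, and measured intermittency \cite{Frisch} indicates that $K$ grows with the Reynolds number in real turbulence. The result is nevertheless an inequality for every flow of the class considered with $\bkt{|R|}>0$, if $K$ is taken to be its best constant. If $K\le(L/\eta)^\mu$, then (\ref{T1}) confines $q$ to within $n_0\mu$ of $-1/3$, and (\ref{T2}) also survives with a power-law loss. The bound (\ref{T3}) is more delicate: it is informative only while $K$ is below a small power of $\ln(L/\eta)$. Read in the other direction, it shows that a fixed fraction of points can live for an integral time only if $K$ is at least of order $[\ln(L/\eta)]^{1/(7n_0)}$. Whether strongly intermittent turbulence can have such long-lived points remains open.

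Finally, we return to the link made in \cite{GOVH} between persistence and the sweeping hypothesis of Tennekes \cite{Tennekes}. Our bounds confirm it: the typical lifetime exceeds the sweeping time $\eta/u'$ by a factor of order $(L/\eta)^{1/3}$. They also show where persistence stops. Since $P$ samples each life in proportion to its duration, the mean duration of a life is $1/\overline{\Theta^{-1}}$. By (\ref{T3}), at high Reynolds number this is at most a $K$-dependent multiple of $\tau_\eta$, which is shorter than the integral time by a factor of order $(L/\eta)^{2/3}$. A typical stagnation point lasts for a bounded number of turnovers of its own eddy, however large the Reynolds number. Any longer memory in the streamline pattern of Kolmogorov turbulence must be carried by rare points or by larger structures, such as clusters of stagnation points.

\begin{thebibliography}{99}
\bibitem{FHMP} J.C.H. Fung, J.C.R. Hunt, N.A. Malik and R.J. Perkins, J. Fluid Mech. \textbf{236}, 281 (1992).
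\bibitem{DV} J. D\'avila and J.C. Vassilicos, Phys. Rev. Lett. \textbf{91}, 144501 (2003).
\bibitem{GV} S. Goto and J.C. Vassilicos, New J. Phys. \textbf{6}, 65 (2004).
\bibitem{GOVH} S. Goto, D.R. Osborne, J.C. Vassilicos and J.D. Haigh, Phys. Rev. E \textbf{71}, 015301(R) (2005); arXiv:nlin/0407068.
\bibitem{CGV} L. Chen, S. Goto and J.C. Vassilicos, J. Fluid Mech. \textbf{553}, 143 (2006).
\bibitem{FV} T. Faber and J.C. Vassilicos, Phys. Rev. E \textbf{82}, 026312 (2010).
\bibitem{Isett} P. Isett, \emph{Regularity in time along the coarse scale flow for the incompressible Euler equations}, Trans. Amer. Math. Soc. \textbf{376} (2023).
\bibitem{Chang} M.-Y. Chang, \emph{A H\"older estimate for the trajectories of the Navier--Stokes equations}, arXiv:2605.22006.
\bibitem{BEP} I. Benaroya, A. Enciso and D. Peralta-Salas, \emph{Splitting and merging of stagnation points of solutions to the 2D Navier--Stokes equations}, arXiv:2510.00784.
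\bibitem{Raj} P. Rajamanickam, \emph{How stagnation lines move, persist and break up in fluid flows}, arXiv:2610.26164.
\bibitem{Federer} H. Federer, \emph{Geometric Measure Theory} (Springer, 1969), Secs. 3.2 and 3.4.
\bibitem{Cantwell} B.J. Cantwell, Phys. Fluids A \textbf{4}, 782 (1992).
\bibitem{Mazenko} G.F. Mazenko, Phys. Rev. Lett. \textbf{78}, 401 (1997).
\bibitem{HW} R.J. Hill and J.M. Wilczak, J. Fluid Mech. \textbf{296}, 247 (1995).
\bibitem{Constantin} P. Constantin, Russian Math. Surveys \textbf{69}, 395 (2014).
\bibitem{CET} P. Constantin, W. E and E.S. Titi, Commun. Math. Phys. \textbf{165}, 207 (1994).
\bibitem{Bourgain} J. Bourgain, Israel J. Math. \textbf{54}, 307 (1986).
\bibitem{Bray} A.J. Bray, Phys. Rev. E \textbf{55}, 5297 (1997).
\bibitem{Frisch} U. Frisch, \emph{Turbulence} (Cambridge University Press, 1995).
\bibitem{Tennekes} H. Tennekes, J. Fluid Mech. \textbf{67}, 561 (1975).
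\end{thebibliography}

\end{document}
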